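\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage[margin=2.6cm]{geometry}

\newcounter{result}
\newtheorem{theorem}[result]{Theorem}
\newtheorem{proposition}[result]{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newcommand{\ind}{\mathbf{1}}

\begin{document}

\title{\Large Anonymous and Strategy-Proof Voting over Acts:\\ A Short Proof of Bahel's Characterization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bahel (2024) characterizes the anonymous, strategy-proof and range-unanimous social choice functions for voters with subjective expected utility preferences: they are the products of constant, simple, quasi-dictatorial, dyadic and iso-filtering factors. We give a short proof of this theorem. It rests on one identity, which compares the two orders in which two voters can revise their reports. The identity yields both the factorization into binary rules and the separate votes inside a binary rule. The only outside result we use is the Gibbard--Satterthwaite theorem. We also show that the formal definition of an iso-filtering factor omits a monotonicity condition, without which such a factor can be manipulable. We prove that the axioms imply this condition and that, once it is included, the characterization holds in both directions.
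\end{abstract}

\emph{JEL classification}: D71, D81, D82.

\medskip
\textbf{Keywords}: social act, subjective expected utility, anonymity, strategy-proofness.

\section{Introduction}

A committee often has to commit to a plan before it learns the circumstances in which the plan will be carried out. Its members may then disagree on two counts: which outcomes are desirable, and which circumstances are likely. A voting rule that uses both kinds of information can be manipulated through either.

\subsection{Problem and axioms}

\citet{bahel} asks which rules treat voters equally (\emph{anonymity}), make truthful reporting a dominant strategy (\emph{strategy-proofness}), and follow the voters when they agree on the best attainable outcome in every state (\emph{range-unanimity}). His answer is that the states can be divided into cells that are decided separately. On each cell, the rule is constant or chooses between two outcomes in one of four ways. The answer is explicit, but its proof is long. Our aim is to give a short one.

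\subsection{Illustration: two voters change their minds}

A council must decide whether a ferry or a bus will serve a village when the river is low, normal or high. Suppose that Ann revises her belief just enough to reverse one comparison: she now finds normal water more likely than low water. Under a strategy-proof rule, this either has no effect or exchanges the services planned for these two states. Suppose that Bob makes a similar revision about normal and high water.

The final plan is the same whoever revises first. So the change that Bob causes in Ann's effect equals the change that Ann causes in Bob's. These two changes concern different pairs of states, and can be equal only if both are zero. Thus Ann's effect does not depend on Bob's revision. Most of our proof consists of drawing consequences from this observation.

\subsection{Contribution and results}

We prove the characterization for any number of voters, states and outcomes, and for any state-dependent sets of available outcomes. Necessity takes three steps.

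\begin{enumerate}
\item We show that an elementary revision of beliefs cannot affect two states that use different pairs of outcomes. Otherwise its effect would persist as the other voters' valuations are made to agree with the reviser's, against range-unanimity. This gives the factorization (Proposition \ref{P:binary}).
\item We fix the number of supporters of each of the two outcomes. If the effect of an elementary revision depends on the other voters, then the states it affects are decided by a separate two-way vote. Any other state is constant or is controlled by a voter who is alone on her side.
\item We let one voter change sides. A single inequality then links the votes held before and after the change, and the four kinds of factors appear (Proposition \ref{P:nec}).
\end{enumerate}

The original proof obtains the factorization by a backward induction on the number of voters with identical preferences. It then decomposes ranges into components, finds a freely ranked triple of events whenever a component has three or more members, and invokes the two-agent characterization of \citet{bs20}. None of this is needed here.

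One correction to the statement is unavoidable. The formal definition of an iso-filtering factor in \citet{bahel} omits a monotonicity condition, (F5) below, whose idea appears in his introduction. Example \ref{Ex} shows that sufficiency is false without it. We include the condition, which also makes our necessity statement stronger than the printed one.

\subsection{Related literature}

The model is due to \citet{bs20}; \citet{panda} study obvious strategy-proofness in it. The theorem and the four building blocks are due to \citet{bahel}, whose proof is the only earlier one we know. We keep his opening use of the Gibbard--Satterthwaite theorem (Lemma \ref{L:two}) and his device of sorting profiles by the number of supporters of an outcome. Our inclusions (\ref{E:mono}) and Lemma \ref{L:link} are counterparts of his lemmas on monotonic sectional invariance and dyadic nesting.

Our main tool comes from the study of random voting rules. \citet{gib77} shows that the effect of a voter's swap of two adjacent alternatives depends on the others only through their rankings of that pair. \citet[Lemma 1]{farace} gives a concise derivation by commuting two voters' swaps. Our identity (\ref{E:square}), Lemma \ref{L:iso} and the first paragraph of the proof of Lemma \ref{L:unan} are that argument, with differences between acts in place of swaps. The second paragraph of the same proof is a monotonicity argument in the manner of \citet{ms}. Our contribution is to show that these tools suffice for Bahel's theorem.

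Decompositions into two-way votes and dictatorial parts also arise in the choice of sets of objects \citep{bmn,bs21} and in two-agent allocation \citep{abcm}. Lemma \ref{L:section} is a result of this kind, and we prove it directly.

\section{The model}

The set of agents is $N=\{1,\dots,n\}$, with $n\ge2$. The set of states $\Omega$ and the set of outcomes $X$ are finite, with $|X|\ge 2$. We allow $|\Omega|=1$ so that our statements also apply to factors. Subsets of $\Omega$ are \emph{events}, and elements of $X^\Omega$ are \emph{acts}.

\subsection{Preferences}

Agent $i$ has an injective valuation $v_i:X\to\mathbb R$, normalized to have minimum $0$ and maximum $1$, and a probability measure $p_i$ on $\Omega$, her belief. She ranks acts $f$ by $\sum_\omega p_i(\omega)v_i(f(\omega))$. The pair $(v_i,p_i)$ is \emph{admissible} if no two distinct acts are tied, in which case $p_i$ has full support. Let $\mathcal D$ be the set of admissible pairs. For each valuation, the admissible beliefs are dense, since ties occur on finitely many hyperplanes.

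\subsection{Social choice functions and axioms}

A nonempty set $X_\omega\subseteq X$ of outcomes is available in state $\omega$. A \emph{social choice function} (SCF) is a map $\varphi:\mathcal D^N\to\prod_\omega X_\omega$. Let $R_\omega$ be the set of outcomes that $\varphi$ selects in state $\omega$ at some profile. The \emph{three axioms} are the following.

\begin{itemize}
\item \emph{Anonymity}: permuting the agents' reports does not change the selected act.
\item \emph{Strategy-proofness}: no agent can obtain an act she prefers by changing her report, the other reports being fixed.
\item \emph{Range-unanimity}: if $f(\omega)$ is every agent's best outcome in $R_\omega$ for every $\omega$, then $f$ is selected.
\end{itemize}

\section{Factorization into binary factors}

Write $p_{/C}$ for the profile of beliefs conditional on a nonempty event $C$. A \emph{factorization} of $\varphi$ is a partition of $\Omega$ into nonempty cells $\Omega_t$, with an SCF $\varphi_t$ on each state space $\Omega_t$, such that $\varphi(v,p)$ always coincides with $\varphi_t(v,p_{/\Omega_t})$ on $\Omega_t$. The $\varphi_t$ are the \emph{factors}. An SCF is \emph{prime} if it has no factorization with two or more cells. Splitting repeatedly gives a factorization into prime factors, called \emph{canonical}. Our arguments apply to any such factorization, so we do not need its uniqueness.

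An SCF is \emph{constant} if it always selects one and the same outcome. It is \emph{binary} if it only uses two outcomes $a$ and $b$.

\begin{lemma}\label{L:factors}
Given any factorization, an SCF satisfies the three axioms if and only if each of its factors does.
\end{lemma}

\begin{proposition}[Prime factors are binary]\label{P:binary}
Let $\varphi$ be prime and satisfy the three axioms. Then $\varphi$ is constant, or there are distinct outcomes $a,b$ such that $R_\omega=\{a,b\}$ for all $\omega$.
\end{proposition}

\section{Classification of binary factors}

\subsection{Preliminaries}

Fix two outcomes $a$ and $b$, and identify an act in $\{a,b\}^\Omega$ with the event on which it yields $a$. An agent \emph{supports} whichever of $a$ and $b$ she values more. We write $k$ for the number of supporters of $a$.

Let $E$ and $F$ be disjoint nonempty events. An agent \emph{votes for $E$} against $F$ if she prefers $a$ on $E$ and $b$ on $F$ to the reverse arrangement. We say that $E$ \emph{wins} if the first arrangement is selected. A family of events \emph{connects} $\Omega$ if it covers $\Omega$ and any two states are joined by a chain of overlapping members.

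\subsection{Building blocks}

In each definition, either outcome may play the role of $a$.

\subsubsection{Simple factors}

Fix $\bar k\in\{1,\dots,n\}$. Select $\Omega$ if $k\ge\bar k$, and $\emptyset$ otherwise.

\subsubsection{Quasi-dictatorial factors}

Fix a menu of at least three events that cover $\Omega$, none containing another. Select $\emptyset$ if $k=0$ and $\Omega$ if $k\ge2$. If $k=1$, select the event in the menu that the supporter of $a$ finds most likely.

\subsubsection{Dyadic factors}

Fix a partition of $\Omega$ into nonempty events $E,F$, thresholds $1\le\underline k\le\bar k\le n-1$, and a non-decreasing function $H:\mathbb N^2\to\{0,1\}$. If $\underline k<\bar k$, then $H$ must depend only on the sum of its arguments.

Select $\emptyset$ if $k<\underline k$ and $\Omega$ if $k>\bar k$. Otherwise, let $m_a$ and $m_b$ be the numbers of supporters of $a$ and of $b$ who vote for $E$. Select $E$ if $H(m_a,m_b)=1$, and $F$ if not.

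\subsubsection{Iso-filtering factors}

Fix thresholds $1\le\underline k<\bar k\le n-1$. Select $\emptyset$ if $k<\underline k$ and $\Omega$ if $k>\bar k$. For each $k$ from $\underline k$ to $\bar k$, fix a nonempty set $\mathcal C^k$ of ordered pairs $(E,F)$ of nonempty events, and two events $G_a^k,G_b^k$, not both empty. All the events fixed for a given $k$ are disjoint, and together they cover $\Omega$. Each pair in $\mathcal C^k$ has two quotas,
\[
\tilde t^k(E,F)\in\{1,\dots,k+1\}\quad\text{and}\quad \hat t^k(E,F)\in\{1,\dots,n-k+1\}.
\]
With $k$ supporters of $a$, the rule selects $a$ on $G_a^k$ and $b$ on $G_b^k$. In each pair, $F$ wins if it gets the votes of at least $\tilde t^k(E,F)$ supporters of $a$ or of at least $\hat t^k(E,F)$ supporters of $b$. Otherwise $E$ wins.\footnote{We follow the verbal description and the quota ranges in Bahel's definition of a filtering factor. His Example 2 uses a quota of $k+1$.}

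The following conditions are required, the last four for $\underline k\le k<\bar k$.
\begin{itemize}
\item[(F1)] The events $E\cup F$, taken over all pairs and all $k$, connect $\Omega$.
\item[(F2)] If $(E,F)\in\mathcal C^k\setminus\mathcal C^{k+1}$ (a \emph{dropped} pair), then $F\subseteq G_a^{k+1}$. If $(E',F')\in\mathcal C^{k+1}\setminus\mathcal C^k$ (a \emph{new} pair), then $E'\subseteq G_b^k$.
\item[(F3)] If $(E,F)\in\mathcal C^k$, $(E',F')\in\mathcal C^{k+1}$ and $E\cap F'\ne\emptyset$, then $\hat t^k(E,F)=\tilde t^{k+1}(E',F')=1$.
\item[(F4)] If a pair belongs to both $\mathcal C^k$ and $\mathcal C^{k+1}$, then its quotas at $k$ and at $k+1$ all equal $1$.
\item[(F5)] $G_a^k\subseteq G_a^{k+1}$ and $G_b^{k+1}\subseteq G_b^k$.
\end{itemize}
Conditions (F1)--(F4) are Bahel's. The next example shows that (F5) cannot be left out.

\begin{example}\label{Ex}
Let $n=3$, $\Omega=\{\omega_1,\dots,\omega_4\}$, $\underline k=1$ and $\bar k=2$. Set all quotas to $1$, and let
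\begin{align*}
\mathcal C^1&=\{(\{\omega_1,\omega_2\},\{\omega_3\})\}, & G_a^1&=\emptyset, & G_b^1&=\{\omega_4\},\\
\mathcal C^2&=\{(\{\omega_4\},\{\omega_1\})\}, & G_a^2&=\{\omega_3\}, & G_b^2&=\{\omega_2\}.
\end{align*}
Conditions (F1)--(F4) hold. The rule is prime, because the first vote forces $\omega_1,\omega_2,\omega_3$ into one cell and the second does the same for $\omega_1,\omega_4$.

Suppose that agents 1 and 2 support $a$, that agent 3 supports $b$, and that $p_2(\omega_2)>1/2$. Suppose also that agents 1 and 3 would vote for $\{\omega_1,\omega_2\}$ against $\{\omega_3\}$. Truthful reports give $b$ in $\omega_2$. If agent 2 claims to support $b$ and votes for $\{\omega_1,\omega_2\}$, she obtains $a$ in $\omega_2$ and is better off.
\end{example}

\begin{proposition}[Sufficiency]\label{P:suff}
Simple, quasi-dictatorial, dyadic and iso-filtering factors satisfy the three axioms.
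\end{proposition}

\begin{proposition}[Necessity]\label{P:nec}
A non-constant prime SCF that satisfies the three axioms is simple, quasi-dictatorial, dyadic or iso-filtering.
\end{proposition}

\section{The characterization}

\begin{theorem}[Bahel's characterization]\label{T}
An SCF $\varphi:\mathcal D^N\to\prod_\omega X_\omega$ is anonymous, strategy-proof and range-unanimous if and only if each non-constant factor in its canonical factorization is simple, quasi-dictatorial, dyadic or iso-filtering.
\end{theorem}

Constant factors satisfy the three axioms, so the theorem follows from Lemma \ref{L:factors} and Propositions \ref{P:suff} and \ref{P:nec}. All proofs are in the appendix.

\section{Discussion}

The proof separates the roles of the axioms. In the factorization, anonymity serves only to show that each state has at most two attainable outcomes. Hence any strategy-proof and range-unanimous SCF with this property factors into binary and constant rules, whether or not it is anonymous. Range-unanimity excludes votes that tie together different pairs of outcomes. Inside a binary factor, anonymity makes the votes symmetric and confines individual control to a voter who is alone on her side. This is why quasi-dictators appear only when one outcome has exactly one supporter.

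\section{Conclusion}

Bahel's four building blocks can be recovered by studying the smallest revisions of belief that affect the social act. Since revisions by different voters commute, the states divide into separately decided blocks. The incentives of a voter who changes sides then determine how these blocks fit together.

\appendix
\section{Appendix: proofs}

\subsection{Proof of Lemma \ref{L:factors}}

Any admissible pair on a cell $\Omega_t$ extends to an admissible pair on $\Omega$ with the same valuation, the same conditional belief, and $p_i(\Omega_t)$ as close to $1$ as we wish: give the other states small generic weights and normalize. So $\varphi$ and $\varphi_t$ have the same sets $R_\omega$ for $\omega\in\Omega_t$.

Expected utility is a positively weighted sum of the conditional expected utilities on the cells. Hence $\varphi$ satisfies the axioms if all its factors do.

Conversely, suppose that $\varphi$ satisfies them. Each $\varphi_t$ is anonymous. It is strategy-proof, since a manipulation of $\varphi_t$ would be one of $\varphi$ when $p_i(\Omega_t)$ is close to $1$. Finally, let $g$ be every agent's best element of $\prod_{\omega\in\Omega_t}R_\omega$. If all agents copy agent 1's report, then $\varphi_t$ selects $g$, by range-unanimity of $\varphi$. By strategy-proofness, $g$ remains selected as they return to their own reports one at a time. \qed

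\subsection{Preliminaries}

From here through Subsection \ref{S:nec}, $\varphi$ satisfies the three axioms. We use the theorem of \citet{gib73} and \citet{sat}: \emph{if $Y$ is finite and $|Y|\ge3$, every strategy-proof map from the profiles of linear orders on $Y$ onto $Y$ always selects the best element of one fixed agent.}

\begin{lemma}[Two outcomes per state]\label{L:two}
For every $\omega$, we have $|R_\omega|\le2$.
\end{lemma}

\begin{proof}
For each linear order on $R_\omega$, fix an admissible pair whose valuation induces that order and whose belief is so concentrated on $\omega$ that a better outcome in $\omega$ makes a better act. Restrict the agents to these reports, and record the outcome in $\omega$. The resulting map is anonymous and strategy-proof, and it is onto $R_\omega$ by range-unanimity. Since $n\ge2$, it would contradict the theorem just quoted if $|R_\omega|\ge3$.
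\end{proof}

\paragraph{Types.}
For each state, choose distinct outcomes $a_\omega,b_\omega$ with $R_\omega\subseteq\{a_\omega,b_\omega\}$. Label them in the same way in states that have the same pair. Identify an act in $\prod_\omega\{a_\omega,b_\omega\}$ with the event where it yields $a_\omega$, and with the indicator vector $x$ of that event. Up to a constant, the utility of $x$ to agent $i$ is $u_i\cdot x$, where
\[
u_i(\omega)=p_i(\omega)\,[v_i(a_\omega)-v_i(b_\omega)].
\]
Each ranking of $X$ fixes the signs of these \emph{weights}, and so determines an open orthant of $\mathbb R^\Omega$.

A \emph{direction} is a nonzero vector $d\in\{-1,0,1\}^\Omega$; its support is $S(d)$. Directions $d$ and $e$ are linearly independent unless $e=\pm d$. A \emph{type} is a vector $u$ in the orthant of some ranking such that $u\cdot d\ne0$ for every direction $d$.

By density of admissible beliefs, every type gives the same signs to all directions as some admissible report. By strategy-proofness, two reports with the same signs lead to the same act. So we may regard $\varphi$ as a strategy-proof function of types. By range-unanimity, it is constant on the profiles whose types all lie in one given orthant. We say that $u$ is \emph{concentrated on $\omega$} if $|u(\omega)|>\sum_{\omega'\ne\omega}|u(\omega')|$.

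\paragraph{Steps and jumps.}
A \emph{$d$-step} is a move from a type $u$ to a type $u'$ in the same orthant such that $u\cdot d<0<u'\cdot d$ and no direction other than $\pm d$ changes sign. We have the following path property.
\begin{itemize}
\item[(P)] One can go from a type $u$ to a type $u'$ in the same orthant, or to one with the same signs as $u'$, by making one $d$-step for each direction $d$ with $u\cdot d<0<u'\cdot d$.
\end{itemize}
Indeed, after a small perturbation of $u'$, the segment from $u$ to $u'$ crosses the hyperplanes $d^\perp$ one at a time.

When one agent changes her type and the others do not, we call the change in $\varphi$ her \emph{jump}. \emph{The jump of a $d$-step is $0$ or $d$.} To see this, note that a nonzero jump is a direction $e$, and strategy-proofness gives $u\cdot e<0<u'\cdot e$. We call $d$ \emph{active} if some $d$-step has jump $d$ at some profile. Reversing the step shows that $-d$ is then active too.

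Now let two agents $i$ and $j$ each change type, the others being fixed. Let $\Delta_i$ and $\Delta_i'$ be the jumps of $i$ before and after $j$'s change, and define $\Delta_j$ and $\Delta_j'$ likewise. Both $\Delta_i+\Delta_j'$ and $\Delta_j+\Delta_i'$ equal the total change in $\varphi$, so
\begin{equation}\label{E:square}
\Delta_i'-\Delta_i=\Delta_j'-\Delta_j.
\end{equation}

\begin{lemma}[Isolation]\label{L:iso}
The jump of a $d$-step of agent $i$ is unchanged when another agent $j$ moves within her orthant and keeps the sign of $u_j\cdot d$.
\end{lemma}

\begin{proof}
By (P), we may assume that $j$ makes an $e$-step with $e\ne\pm d$. The left side of (\ref{E:square}) is a multiple of $d$ and the right side is a multiple of $e$. So both are zero.
\end{proof}

\begin{lemma}[Splitting]\label{L:split}
If $\varphi$ is prime and $C\ne\emptyset,\Omega$ is an event, then the support of some active direction meets both $C$ and $\Omega\setminus C$.
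\end{lemma}

\begin{proof}
Suppose not. Let an agent change her belief while keeping her valuation and her conditional belief on $C$. Her weights on $C$ are multiplied by a positive constant, so the path in (P) uses no direction supported in $C$. Every nonzero jump along it is therefore supported outside $C$. Thus the act on $C$ depends only on $(v,p_{/C})$. The same holds for $\Omega\setminus C$, so $\varphi$ is not prime.
\end{proof}

\subsection{Proof of Proposition \ref{P:binary}}

We first show that \emph{all states in the support of an active direction have the same pair $\{a_\omega,b_\omega\}$}. Suppose instead that a $d$-step of agent $i$ has jump $d$ and that $S(d)$ involves two different pairs. We claim that this jump is unchanged when another agent $j$ moves to \emph{any} type with the same sign of $u_j\cdot d$, even in another orthant.

Let $\varepsilon=\pm1$ be that sign. For $\omega\in S(d)$, let $L_\omega$ be the set of rankings of $X$ whose orthant satisfies $\varepsilon u(\omega)d(\omega)>0$. This condition prescribes the order of $a_\omega$ and $b_\omega$, and nothing else. The orthant of a ranking contains a type with $\varepsilon u\cdot d>0$ exactly when the ranking lies in $\bigcup_{\omega\in S(d)}L_\omega$. By Lemma \ref{L:iso}, as $j$ ranges over such types, the jump of $i$ is a function $J$ of $j$'s ranking.

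Take two rankings in $L_\omega$ that differ by a swap of two adjacent outcomes, and let $C$ be the set of states whose pair consists of these two outcomes. Then $\omega\notin C$. In the first orthant, choose a type $u$ that is concentrated on $\omega$ and whose weights on $C$ are too small to affect the comparison of any two acts that differ outside $C$. Reversing the signs on $C$ gives a type $u'$ in the second orthant. Both types give $d$ the sign $\varepsilon$, and they rank alike any two acts that differ outside $C$. By strategy-proofness, $j$'s jump from $u$ to $u'$ always vanishes outside $C$. So the right side of (\ref{E:square}) vanishes at $\omega$. The left side is a multiple of $d$ and $d(\omega)\neq0$, so it is zero. Hence $J$ takes the same value at the two rankings.

Any two rankings in $L_\omega$ are joined within $L_\omega$ by adjacent swaps, since one need only swap outcomes on which they disagree. So $J$ is constant on each $L_\omega$. Moreover, $L_\omega\cap L_{\omega'}\ne\emptyset$ whenever $\omega$ and $\omega'$ have different pairs. As $S(d)$ involves at least two pairs, $J$ is constant. This proves the claim.

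The orthant of $i$ contains types with either sign of $u\cdot d$. By the claim, we can move the other agents into it one at a time while keeping the jump equal to $d$. This contradicts range-unanimity, and the first assertion follows.

Now let $\varphi$ be prime. If $|\Omega|=1$, the proposition is Lemma \ref{L:two}. Otherwise, Lemma \ref{L:split}, applied to the set of states with a given pair, shows that all states have the same pair $\{a,b\}$. Applied to a singleton, it shows that each state lies in the support of an active direction. Hence $R_\omega=\{a,b\}$ for all $\omega$. \qed

\subsection{Proof of Proposition \ref{P:nec}}\label{S:nec}

Let $\varphi$ be prime and non-constant. By Proposition \ref{P:binary}, we may take $(a_\omega,b_\omega)=(a,b)$ in all states. There are then two orthants: supporters of $a$ have positive types, and supporters of $b$ have negative types. A direction in which a step is possible has the form $d=\ind_E-\ind_F$, with $E$ and $F$ disjoint and nonempty. A type $u$ votes for $E$ exactly when $u\cdot d>0$.

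\emph{Section $k$} consists of the profiles where agents $1,\dots,k$ support $a$ and the others support $b$. By anonymity, the sections determine $\varphi$, and every active direction is active in some section. Let $G_a^k$ and $G_b^k$ be the sets of states in which $a$ and $b$, respectively, are selected throughout section $k$. Range-unanimity gives $G_b^0=G_a^n=\Omega$.

\subsubsection*{Step 1. The structure of one section}

Fix $k$ with $1\le k\le n-1$. In this step, all profiles lie in section $k$, and ``active'' means active in that section.

Call $d=\ind_E-\ind_F$ \emph{shared} if some agent has a $d$-step whose jump depends on the others' types. We then call $\{E,F\}$ a \emph{dyad}, with \emph{sides} $E$ and $F$ and support $E\cup F$. An active direction that is not shared is \emph{private}. The \emph{zone} $Z_i$ of agent $i$ is the union of the supports of the private directions in which she has a nonzero jump.

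\begin{lemma}[Unanimous votes]\label{L:unan}
If $\{E,F\}$ is a dyad and every agent votes for $E$, then $E$ wins.
\end{lemma}

\begin{proof}
Let $d=\ind_E-\ind_F$, and take a $d$-step of an agent $i$ whose jump depends on the others. By (P) and Lemma \ref{L:iso}, this jump is altered by a $d$-step of a single agent $j$, at some fixed types of the remaining agents. The two sides of (\ref{E:square}) then equal $d$ or $-d$. By Lemma \ref{L:iso} applied to $j$, the right side keeps its value if we replace $i$'s step by any other $d$-step in her orthant. Since $i$'s jumps are $0$ or $d$, there is one end of $j$'s step at which all the $d$-steps of $i$ have jump $d$. By Lemma \ref{L:iso} again, there is a list $\sigma$ of votes of the agents other than $i$ under which \emph{every} $d$-step of $i$ has jump $d$.

Now take a profile $(u_1,\dots,u_n)$ at which all vote for $E$. For agent $i$, and for each agent who votes for $F$ in $\sigma$, replace the type $u_l$ by a type $u_l'$ that votes for $F$, as follows. Multiply the weights on $F$ by a large generic constant if $u_l$ is positive, and those on $E$ if $u_l$ is negative. In both cases $u_l-u_l'$ is nonnegative on $E$, nonpositive on $F$, and zero elsewhere.

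Return these agents from $u_l'$ to $u_l$ along the paths given by (P), starting with $i$. Her path contains a $d$-step, after which $E$ wins. While $E$ wins, any jump $e$ is nonpositive on $E$ and nonnegative on $F$, so $(u_l-u_l')\cdot e\le0$. But every direction $e$ on the path of agent $l$ satisfies $(u_l-u_l')\cdot e>0$. So all later jumps are zero, and $E$ wins at the original profile.
\end{proof}

\begin{lemma}[Structure of a section]\label{L:section}
The sets $G_a^k$ and $G_b^k$, the supports of the dyads, and the zones are disjoint and cover $\Omega$. Moreover:
\begin{itemize}
\item[(a)] In each dyad one side wins. The winner is a monotone function of the votes, symmetric among the supporters of $a$ and among the supporters of $b$.
\item[(b)] The act on $Z_i$ depends only on agent $i$'s weights on $Z_i$, and she can impose either outcome in any given state of $Z_i$. Her zone is empty unless she is the only supporter of her outcome.
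\end{itemize}
\end{lemma}

\begin{proof}
Let $d$ be shared and let $e\ne\pm d$ be active. We show that $S(d)\cap S(e)=\emptyset$.

Suppose first that $e$ is private. Then some agent has an $e$-step with jump $e$ whatever the others report. Her vote on $d$ is the same at both ends of the step. Let all the others cast that vote too. By Lemma \ref{L:unan}, the jump $e$ vanishes on $S(d)$.

Suppose next that $e$ is shared. Take an $e$-step from $w$ to $w'$ in the positive orthant. The numbers $w\cdot d$ and $w'\cdot d$ have the same sign; let $r$ be a positive type for which $r\cdot d$ has the opposite sign. Replacing $(e,w,w')$ by $(-e,w',w)$ if necessary, assume that $r\cdot e<0$, as is the case for $w$. Write $\langle y,z\rangle$ for the act selected when all supporters of $a$ have type $y$ and all supporters of $b$ have type $-z$.

The acts $\langle w',w\rangle$ and $\langle w,w'\rangle$ come from opposite unanimous votes on $e$, so they differ by Lemma \ref{L:unan}. Hence one of them differs from $\langle w,w\rangle$. If it is the first, the difference is a sum of jumps of $e$-steps by the supporters of $a$. By Lemma \ref{L:iso},
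\[
\langle w',r\rangle-\langle w,r\rangle=\langle w',w\rangle-\langle w,w\rangle,
\]
and this is a nonzero multiple of $e$. At the two profiles on the left, all agents cast one and the same vote on $d$. So this multiple vanishes on $S(d)$, by Lemma \ref{L:unan}. If it is the second act that differs, the same argument applies to $\langle r,w'\rangle-\langle r,w\rangle$. Thus the supports of the dyads are disjoint from one another and from the zones.

If a step of $i$ has jump $e$ whatever the others report, its two ends impose opposite outcomes in each state of $S(e)$. So $i$ can impose either outcome in any state of $Z_i$. Two agents cannot both have this power over a state, so the zones are disjoint. By anonymity, two supporters of the same outcome have the same zone, which must then be empty.

The remaining statements follow from (P). The act on the support of a dyad changes only when a vote on that dyad changes, and then only toward the side gaining the vote. With Lemma \ref{L:unan} and anonymity, this gives (a). The act on $Z_i$ changes only through steps of $i$ in directions supported in $Z_i$, which gives (b). Outside the dyads and zones, the act never changes.
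\end{proof}

\subsubsection*{Step 2. Consecutive sections}

Applying strategy-proofness to a type concentrated on $\omega$ gives the following fact.
\begin{itemize}
\item[(M)] Fix the others' types. If an agent can obtain $a$ in state $\omega$, she can do so as a supporter of $a$. If she can obtain $b$ there, she can do so as a supporter of $b$.
\end{itemize}
Agent $k+1$ moves the profile from section $k$ to section $k+1$ by changing sides. Applying (M) to her gives
\begin{equation}\label{E:mono}
G_a^k\subseteq G_a^{k+1}\quad\text{and}\quad G_b^{k+1}\subseteq G_b^k\qquad(0\le k<n).
\end{equation}

\begin{lemma}[Zones]\label{L:zone}
If some section has a nonempty zone, then $\varphi$ is quasi-dictatorial or dyadic.
\end{lemma}

\begin{proof}
By Lemma \ref{L:section}(b), after exchanging $a$ and $b$ if necessary, the zone $Z$ belongs to agent 1 in section 1. Consider a type of agent 1 that imposes $a$ in a state of $Z$ in section 1. By (M) applied to agent 2, it also imposes $a$ there in section 2. By anonymity, agent 2 has the same power in section 2.

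It follows that $Z$ does not meet $G_b^2$. Nor does it meet a zone of section 2, whose owner would be a supporter of $b$ able to impose $b$. Suppose that a state $\omega\in Z$ lies in the side $F$ of a dyad $\{E,F\}$ of section 2. If $E$ meets $Z$, then agents 1 and 2 can impose $a$ in a state of $E$ and in a state of $F$ at once, which is impossible. If $E$ does not meet $Z$, then agent 1 can impose $a$ in $\omega$ while voting for $E$, by raising her weights on $E$. This contradicts Lemma \ref{L:unan} when the others also vote for $E$.

Hence $Z\subseteq G_a^2$, and by (\ref{E:mono}) $Z\subseteq G_a^k$ for all $k\ge2$. So no active direction has a support meeting both $Z$ and its complement, and Lemma \ref{L:split} gives $Z=\Omega$.

In section 1, the selected event thus depends only on agent 1. By strategy-proofness, it is the event she finds most likely in the range of that section. No event of this range contains another, since each is most likely for some belief. The events cover $\Omega$ and have empty intersection, since she can impose either outcome in each state. If there are at least three, $\varphi$ is quasi-dictatorial. Otherwise there are two and they partition $\Omega$. Then $\varphi$ is dyadic, with $\underline k=\bar k=1$ and $H(m_a,m_b)=\min\{m_a,1\}$.
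\end{proof}

An agent \emph{can impose} a side of a dyad if that side wins whenever she votes for it.

\begin{lemma}[Overlapping dyads]\label{L:link}
Let $\{A,B\}$ be a dyad of section $k$ and $\{A',B'\}$ a dyad of section $k+1$, with $A\cap A'\ne\emptyset$.
\begin{itemize}
\item[(i)] If $B\cap B'\ne\emptyset$, then $A=A'$ and $B=B'$. The two sections use the same voting rule on this dyad, and it is symmetric in all $n$ votes.
\item[(ii)] If $B\cap B'=\emptyset$, then each supporter of $b$ can impose $B$ in section $k$, and each supporter of $a$ can impose $A'$ in section $k+1$.
\end{itemize}
\end{lemma}

\begin{proof}
Note that $1\le k\le n-2$. Code $A$ and $A'$ by $1$, and $B$ and $B'$ by $0$. Let $h$ and $h'$ be the two voting rules, with the vote of agent $k+1$ written first. Fix the types of the other agents, and let $s$ and $s'$ be the lists of votes they cast on the two dyads. Apply (M) to agent $k+1$ and a state $\omega\in A\cap A'$. Since $h$ and $h'$ are monotone, its two statements read
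\begin{equation}\label{E:link}
h(c,s)\le h'(c,s')\qquad\text{for } c=1 \text{ and for } c=0.
\end{equation}

(i) A state $\omega'\in B\cap B'$ gives the reverse inequality, so (\ref{E:link}) is an equality. Types concentrated on $\omega$ or on $\omega'$ produce any list $s=s'$. Hence $h=h'$. This rule is symmetric in agents $1,\dots,k+1$ and in agents $k+1,\dots,n$, hence in all agents. It is not constant, so agent 1 is pivotal at some list of votes.

If $(A,B)\ne(A',B')$, the directions $\ind_A-\ind_B$ and $\ind_{A'}-\ind_{B'}$ are neither equal nor opposite. So some step of agent 1 changes her vote on the first dyad but not on the second. At a list where she is pivotal, this changes the left side of (\ref{E:link}) but not the right side, a contradiction.

(ii) Each of the other agents can vote for $A$ and $B'$ at the same time. A supporter of $a$ does so with a type concentrated on a state of $B'$, which is not in $B$, and in which $\omega$ outweighs all the remaining states together. A supporter of $b$ does the same with a state of $B$, which is not in $B'$. So (\ref{E:link}) gives $h(c,1,\dots,1)\le h'(c,0,\dots,0)$. By Lemma \ref{L:unan}, taking $c=0$ yields $h(0,1,\dots,1)=0$, and taking $c=1$ yields $h'(1,0,\dots,0)=1$. Monotonicity and symmetry complete the proof.
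\end{proof}

\subsubsection*{Step 3. Identifying the factor}

If $|\Omega|=1$, no step is possible, and (\ref{E:mono}) shows that $\varphi$ is simple. So assume that $|\Omega|\ge2$. By Lemma \ref{L:zone}, we may also assume that all zones are empty.

By Lemma \ref{L:split}, the supports of the dyads of all sections connect $\Omega$. By (\ref{E:mono}), as $k$ increases each state lies first in $G_b^k$, then in dyads for a nonempty run of consecutive sections, and finally in $G_a^k$. Let $\underline k$ and $\bar k$ be the first and last sections that have a dyad. Then $\varphi$ selects $\emptyset$ below $\underline k$ and $\Omega$ above $\bar k$. Every section $k$ in between has a dyad. Otherwise the earlier dyads would lie in $G_a^k$ and the later ones in $G_b^k$, and they would not connect $\Omega$.

\medskip\noindent
\textbf{Case 1: only one dyad $\{E,F\}$ occurs.} Then $E\cup F=\Omega$. If $\underline k=\bar k$, Lemma \ref{L:section}(a) gives a non-decreasing function $H$ of the two vote counts, which we extend to $\mathbb N^2$ by truncating its arguments. If $\underline k<\bar k$, Lemma \ref{L:link}(i) shows that all these sections use one rule, which depends only on the total vote. So $\varphi$ is dyadic.

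\medskip\noindent
\textbf{Case 2: at least two distinct dyads occur.} Call a side \emph{strong} in a section if two agents can each impose it. The two sides of a dyad cannot both be strong, and the sides imposed in Lemma \ref{L:link}(ii) are strong. By (\ref{E:mono}), a side of a dyad of section $k$ either lies in $G_a^{k+1}$ or meets a dyad of section $k+1$. Similarly, a side of a dyad of section $k+1$ either lies in $G_b^k$ or meets a dyad of section $k$. Lemma \ref{L:link} therefore gives two facts.
\begin{itemize}
\item[($\alpha$)] If a dyad occurs in section $k$ but not in section $k+1$, then each of its sides lies in $G_a^{k+1}$ or is opposite a strong side.
\item[($\beta$)] If a dyad occurs in section $k+1$ but not in section $k$, then each of its sides lies in $G_b^k$ or is strong.
\end{itemize}
By ($\alpha$), a dyad that disappears has a side in $G_a^{k+1}$, so it never returns. Each dyad thus occurs in consecutive sections. By Lemma \ref{L:link}(i) it has the same voting rule in all of them, so being strong does not depend on the section.

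By connectedness, each dyad shares a state with a different dyad. Following the run of that state, we find that the dyad overlaps a different dyad of an adjacent section. By Lemma \ref{L:link}(ii), it has a strong side. Write every dyad as $(E,F)$ \emph{with $F$ the strong side}, and let $\mathcal C^k$ be the set of these pairs in section $k$.

In section $k$, let $\tilde t^k(E,F)$ be the least number of supporters of $a$ whose votes alone make $F$ win, or $k+1$ if there is no such number. Define $\hat t^k(E,F)$ in the same way for the supporters of $b$, with default value $n-k+1$. Both quotas are positive by Lemma \ref{L:unan}, and one of them is $1$ because $F$ is strong. Hence $F$ wins exactly when one of the two quotas is reached.

It remains to check the conditions on these data.
\begin{itemize}
\item (F1) was shown above, and (F5) is (\ref{E:mono}).
\item (F2) follows from ($\alpha$) and ($\beta$), because the first side of a pair is never strong.
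\item In (F3) the two dyads are different, since a dyad keeps its orientation. So Lemma \ref{L:link}(ii) applies with $A=E$ and $A'=F'$.
\item In (F4) the voting rule is symmetric in all agents by Lemma \ref{L:link}(i), so every agent can impose the strong side.
\end{itemize}
Finally, for some $j$ a dyad of section $j$ overlaps a different dyad of section $j+1$. So $\underline k<\bar k$. The first of these dyads is dropped and the second is new, so $G_a^{j+1}$ and $G_b^j$ are nonempty by (F2). By (\ref{E:mono}), $G_a^k\cup G_b^k\ne\emptyset$ for every $k$. Thus $\varphi$ is iso-filtering. \qed

\subsection{Proof of Proposition \ref{P:suff}}

Anonymity and range-unanimity are immediate from the definitions. An agent who reports her side truthfully cannot gain by misreporting anything else: the votes are monotone and concern disjoint events, and a quasi-dictator gets her best event in the menu.

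It remains to consider a change of side. Fix the reports of the others, $k$ of whom support $a$. Let $O^+$ and $O^-$ be the sets of events that the agent can obtain as a supporter of $a$ and of $b$, respectively. A supporter of $a$ prefers larger events and a supporter of $b$ prefers smaller ones. So it suffices to show that
\begin{equation}\label{E:suff}
\text{each } x\in O^- \text{ lies in some } y\in O^+,\quad\text{and each } y\in O^+ \text{ contains some } x\in O^-.
\end{equation}
This is clear if $O^-=\{\emptyset\}$ or $O^+=\{\Omega\}$. That covers simple and quasi-dictatorial factors, and the other two kinds unless $\underline k\le k<\bar k$. For such $k$, a dyadic factor has $O^-=O^+$, because only the total vote matters.

Consider then an iso-filtering factor with $\underline k\le k<\bar k$. Let $x$ result from a report as a supporter of $b$, and $y$ from a report as a supporter of $a$. Suppose that the two reports cast the same votes on the pairs common to $\mathcal C^k$ and $\mathcal C^{k+1}$, and that at least one of the following holds:
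\begin{itemize}
\item[(I)] the report giving $y$ votes for $F'$ in every new pair $(E',F')$;
\item[(II)] the report giving $x$ votes for $F$ in every dropped pair $(E,F)$.
\end{itemize}
Since the pairs in a given $\mathcal C^k$ are disjoint, any list of votes can be cast on them. So either report can be prescribed and the other chosen to meet these requirements. Hence (\ref{E:suff}) follows if we show that $x\subseteq y$.

Let $\omega\in x$. If $\omega$ lies in $G_a^k$ or in the side $F$ of a dropped pair, then $\omega\in G_a^{k+1}\subseteq y$ by (F5) or (F2). If $\omega$ lies in a common pair, then by (F4) the same side wins under both reports, so $\omega\in y$.

Otherwise $\omega$ lies in the side $E$ of a dropped pair, and $E$ wins. We may assume that $\omega\notin G_a^{k+1}$. Since $\omega\notin G_b^k$, conditions (F5) and (F2) place $\omega$ in the side $F'$ of a new pair. By (F3), $\hat t^k(E,F)=\tilde t^{k+1}(E',F')=1$. Under (II), $F$ would have won. So (I) holds, $F'$ wins, and $\omega\in y$. \qed

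\end{document}
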